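# Sharp adaptive Bayesian density estimation in infinite-dimensional exponential families

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a proper prior on log-densities that does not depend on the sample size, the smoothness or the radius. Its posterior mean density is asymptotically minimax, with the exact constant, over every periodic Sobolev ellipsoid of log-densities of smoothness $p>1/2$, under both Kullback–Leibler and Hellinger loss. We also find the exact local minimax constant at every interior point of the ellipsoid and show that the same estimator attains it. Finally, we find the exact constant in the contraction radius of the posterior.

## 1. Introduction

For a real, mean-zero function $\theta$ on $\mathbb T=\mathbb R/\mathbb Z$ with Fourier coefficients $\hat\theta(k)$, put
$$
f_\theta=\frac{e^\theta}{\int e^\theta},\qquad 
\|\theta\|_{H^p}^2=\sum_{k\in\mathbb Z}(2|k|)^{2p}|\hat\theta(k)|^2,\qquad 
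\Theta(p,Q)=\{\theta:\|\theta\|_{H^p}^2\le Q\}.
$$
This is the closure of the ellipsoid $E_p(Q)$ of Scricciolo [1]. We observe $X=(X_1,\dots,X_n)$, i.i.d. with density $f_{\theta_0}$. The Bayes estimator for a prior $\Pi$ is $\hat f_n=\int f_\theta\,d\Pi(\theta\mid X)$.

Throughout, $\ell$ denotes either of the two losses
$$
2K(f,g)=2\int f\log(f/g),\qquad 4d_H^2(f,g)=4\int(\sqrt f-\sqrt g)^2 .
$$
We write $\alpha=1/(2p+1)$, so the minimax risk has order $n^{-2p/(2p+1)}=n^{\alpha-1}$.

### Previous results

Scricciolo [1] obtained this order for Bayes estimators whose priors depend on $p$ and $Q$. Her adaptation result, Theorem 5, gives posterior contraction for a finite set of values of $p$, with a prior depending on $n$. It assumes that the variances of the trigonometric basis functions are summable. This fails in the model, since each variance is at least $\min f_{\theta_0}$.

Rivoirard and Rousseau [2] obtained adaptation over $p>1/2$ up to a logarithmic factor. The strongest adaptive result I know for these classes is that of Gao and Zhou [3, Theorem 3.1]. Given $p_*>1/2$ and $Q_*$, they construct a prior, independent of $n$, whose posterior contracts at Hellinger radius $Mn^{-p/(2p+1)}$ for all $p\ge p_*$ and $Q\le Q_*$, with $M$ unspecified. Later work gives optimal rates for Besov classes [4], for Sobolev losses [5] and for conditional densities [6], again up to unspecified constants.

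Exact constants go back to Pinsker [7]. In density estimation they are known for $L^2$ loss when $f$ itself lies in an ellipsoid, and frequentist estimators attain them adaptively [8, 9, 10]. Nussbaum [11] treats Hellinger loss through an equivalent white noise model for $\sqrt f$. Heteroscedastic regression is treated in [12]. On the Bayesian side, Yano and Komaki [13] proved sharp adaptation for prediction in the Gaussian sequence model.

These results do not cover $\Theta(p,Q)$. Here the constraint is diagonal in frequency, whereas both the Fisher information and the loss act essentially as multiplication by the unknown density.

### The new result

Define Pinsker's constant and a functional $J$ by
$$
P(p,Q)=\big((2p+1)Q\big)^{\alpha}\Big(\frac p{p+1}\Big)^{1-\alpha},\qquad J(\theta)=\int f_\theta^{1/(2p)} .
$$

**Theorem 1.** *The prior $\Pi$ of Section 2, which does not depend on $n$, $p$ or $Q$, has the following properties for every $p>1/2$, every $Q>0$ and both losses. The infima are over all density estimators.*

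**(a) Sharp adaptation.**
$$
\lim_{n} n^{1-\alpha}\sup_{\theta\in\Theta(p,Q)}\mathbb E_\theta\,\ell(f_\theta,\hat f_n)
=\lim_n n^{1-\alpha}\inf_{\tilde f}\sup_{\theta\in\Theta(p,Q)}\mathbb E_\theta\,\ell(f_\theta,\tilde f)=P(p,Q).
$$

**(b) Local sharpness.** *Let $\|\theta_*\|_{H^p}^2<Q$ and $\Theta_r=\{\theta\in\Theta(p,Q):\|\theta-\theta_*\|_\infty\le r\}$. Then*
$$
\begin{aligned}
\lim_{r\downarrow0}\limsup_n n^{1-\alpha}\sup_{\theta\in\Theta_r}\mathbb E_\theta\,\ell(f_\theta,\hat f_n)
&=\lim_{r\downarrow0}\liminf_n n^{1-\alpha}\inf_{\tilde f}\sup_{\theta\in\Theta_r}\mathbb E_\theta\,\ell(f_\theta,\tilde f)\\
&=P\big(p,\,Q-\|\theta_*\|_{H^p}^2\big)\,J(\theta_*)^{1-\alpha}.
\end{aligned}
$$

**(c) Exact contraction radius.** *If $M>2P(p,Q)$, then for some $\eta>0$ and all large $n$,*
$$
\sup_{\theta_0\in\Theta(p,Q)}\mathbb E_{\theta_0}\Pi\big(\ell(f_{\theta_0},f_\theta)>Mn^{\alpha-1}\mid X\big)\le e^{-n^\eta}.
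$$
*In particular, the posterior probability tends to zero almost surely. If $M<2P(p,Q)$, the supremum tends to $1$.*

Thus the unspecified constant in the Hellinger radius of [1, 3] becomes, for this prior, any number larger than $\sqrt{P(p,Q)/2}$. No bounds $p_*,Q_*$ are needed. To my knowledge, the minimax constants in (a) and (b) are new for these classes, and no Bayes density estimator was previously known to attain a Pinsker-type constant adaptively. The range $p>1/2$ is exactly that in which the ellipsoid consists of bounded functions.

We use several established ideas: Gaussian scale mixtures on blocks [3], blockwise Stein estimation [14] and the van Trees inequality [15]. Our basis is a periodic version of the smooth folding constructions of [16, 17]. The approximation of a shift by cyclic shifts in Lemma 3 is Berg's technique [18].

## 2. The prior and a risk formula

**The basis.** For integers $b\ge0$ let
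$$
D_b=2\sum_{i=1}^b i^2,\qquad a_b=\frac{D_b+1}2,\qquad r_b=\frac{\max(1,b^2)}2 .
$$
Let $\beta_b(t)$ be $\frac\pi4\big(1+(t-a_b)/r_b\big)$ clipped to $[0,\pi/2]$. For $b\ge1$ and $0\le l<2b^2$, put $w_b=\sin\beta_{b-1}\cos\beta_b$ and
$$
e_{b,l}(x)=\frac{\sqrt2}{b}\sum_{k\ge1}w_b(k)\cos\Big(2\pi kx-\frac{\pi(k-a_{b-1})l}{b^2}+\frac{\pi b}2\Big).
$$
Lemma 3 shows that these trigonometric polynomials form an orthonormal basis of the mean-zero functions in $L^2(\mathbb T)$. We call $b$ the *band*.

Split band $b$ into $b$ *cells* $\gamma=\{(b,l):2bj\le l<2b(j+1)\}$, $0\le j<b$. The band, dimension, position and frequency weight of this cell are
$$
b(\gamma)=b,\qquad d_\gamma=2b,\qquad x_\gamma=j/b,\qquad \omega_\gamma=D_b .
$$
Write $g_\gamma\in\mathbb R^{d_\gamma}$ for the coefficients of a function $g$ in the cell $\gamma$.

**The prior.**

1. Draw $B\ge0$ with $\Pi(B=b)\propto\exp\{-D_b/\log(e+D_b)\}$.
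2. For $b(\gamma)\le B$, draw independent standard exponential variables $\tau_\gamma$. Put $\tau_\gamma=0$ for the other cells.
3. Draw $\theta_\gamma\sim\mathcal N(0,\tau_\gamma\mathrm{Id})$ independently.

Every draw is a trigonometric polynomial, and
$$
\Pi(D_B>x)\le C\exp\{-x/(2\log(e+x))\}.\tag{1}
$$

We will derive Theorem 1 from a formula for the loss that holds at every point of the ellipsoid. Put $N=n^\alpha$, $L=\log n$ and
$$
R_n(\theta)=\sum_\gamma\frac{d_\gamma\, nf_\theta(x_\gamma)|\theta_\gamma|^2}{d_\gamma+nf_\theta(x_\gamma)|\theta_\gamma|^2}.
$$

**Theorem 2.** *Let $p>1/2$ and $Q>0$. There are $C,\eta>0$ such that, for all large $n$ and all $\theta_0\in\Theta(p,Q)$, with probability at least $1-e^{-n^\eta}$,*
$$
\big|n\ell(f_{\theta_0},\hat f_n)-R_n(\theta_0)\big|\le CNL^{\alpha-1/2},\tag{2}
$$
$$
\Pi\Big(\big|n\ell(f_{\theta_0},f_\theta)-2R_n(\theta_0)\big|>CNL^{\alpha-1/2}\ \Big|\ X\Big)\le e^{-n^\eta}.\tag{3}
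$$
*The expectation of the left side of (2) is also at most $CNL^{\alpha-1/2}$.*

Since $\alpha<1/2$, these errors are $o(N)$.

**Conventions.** The $L^2$ norm is $\|\cdot\|$ and the Euclidean norm is $|\cdot|$. In Sections 3–5, the positive constants $C,c,\eta$ and the implied constants depend only on $p,Q$ and may change between occurrences. We take $n$ large in terms of $p,Q$.

## 3. Two deterministic lemmas

Fix $0<s<\min(1,p-1/2)$. By Cauchy–Schwarz, the norm $\sum_k(1+|k|)^s|\hat\theta(k)|$ is bounded on $\Theta(p,Q)$. This norm is submultiplicative. Hence $f=f_\theta$, for $\theta\in\Theta(p,Q)$, satisfies
$$
c\le f\le C,\qquad \sum_k(1+|k|)^s|\hat f(k)|\le C.\tag{4}
$$
In particular, these densities are uniformly $s$-Hölder, and $\operatorname{Var}_f(g)\asymp\|g\|^2$ when $\int g=0$.

Let $V_b$ be the span of the bands $1,\dots,b$. For mean-zero $g$, let $g_{\le b}$ be its projection on $V_b$ and let $g_{>b}=g-g_{\le b}$.

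**Lemma 3.** *The $e_{b,l}$ form an orthonormal basis of the mean-zero functions, so $\dim V_b=D_b$. For $b\ge1$ and mean-zero $g$ the following hold.*

*(i) If $g\in V_b$, then $\|g\|_\infty\le\sqrt{2D_b}\,\|g\|$.*

*(ii) The function $g_{>b}$ contains only frequencies $|k|>D_b/4$, and*
$$
\frac{\|g_{>b}\|_{H^p}^2}{1+C/b}\le\sum_{b(\gamma)>b}\omega_\gamma^{2p}|g_\gamma|^2\le(1+C/b)\sum_{|k|>D_b/4}(2|k|)^{2p}|\hat g(k)|^2 .
$$
*Consequently, $\|\theta_{>b}\|\le CD_b^{-p}$ and $\|\theta_{>b}\|_\infty\le CD_b^{1/2-p}$ on $\Theta(p,Q)$.*

*(iii) For every density $f$ satisfying (4),*
$$
\operatorname{Var}_f(g)=\operatorname{Var}_f(g_{\le b})+\sum_{b(\gamma)>b}f(x_\gamma)|g_\gamma|^2+O(b^{-s}\|g\|^2).
$$

*Proof.* Let $\phi_k(x)=e^{2\pi ikx}$ and $m=2b^2$. For $k\ne0$ define
$$
W_b(k)=i^{\,b\operatorname{sgn}k}w_b(|k|),\qquad j_b(k)=k-a_{b-1}\operatorname{sgn}k\pmod m ,
$$
and put $W_b(0)=0$. For each of the $m$ half-integer classes $j$ modulo $m$, let
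$$u_{b,j}=\sum_{k:\,j_b(k)=j}W_b(k)\phi_k .$$
Pairing $k$ with $-k$ shows that
$$
e_{b,l}=m^{-1/2}\sum_je^{-2\pi ijl/m}u_{b,j}.\tag{5}
$$
This transformation is unitary, so for the first assertion it suffices to consider the $u_{b,j}$.

The transition zones $(a_b-r_b,a_b+r_b)$ are disjoint, because $a_b-a_{b-1}=b^2\ge r_{b-1}+r_b$. The map $j_b$ sends the positive frequencies in the support of $W_b$ to the half-integers in $(-r_{b-1},b^2+r_b)$, and the negative ones to those in the reflected interval. Modulo $m$, these two intervals cover all classes and overlap exactly in the images of the two transition zones.

The vectors $u_{b,j}$ are therefore of two kinds. Each nonzero $k$ with $|k|$ outside the transition zones gives one unimodular multiple of $\phi_k$. Each half-integer $y$ with $|y|<r_b$ gives, with $\beta=\beta_b(a_b+y)$, the pair
$$
i^b\cos\beta\,\phi_{a_b+y}+i^{-b}\sin\beta\,\phi_{-a_b+y},\qquad 
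i\big(i^b\sin\beta\,\phi_{a_b+y}-i^{-b}\cos\beta\,\phi_{-a_b+y}\big),
$$
in bands $b$ and $b+1$ respectively. Here we used $\beta_b(a_b-y)=\pi/2-\beta$. The pair is an orthonormal basis of the plane spanned by $\phi_{a_b+y}$ and $\phi_{-a_b+y}$. This proves orthonormality and completeness.

(i) The space $V_b$ involves only frequencies $0<|k|<a_b+r_b\le D_b$. Apply Cauchy–Schwarz.

(ii) The bands above $b$ involve only frequencies $|k|>a_b-r_b\ge D_b/4$. All three quadratic forms split over the lines and planes just described. On a line or plane meeting band $b'$, the values $2|k|$ and the band weights agree up to a factor $1+O(1/b')$. This gives both inequalities. The two consequences follow, using Cauchy–Schwarz for the second.

(iii) Let $S$ be multiplication by $\phi_1$, and define a unitary operator $U$ on mean-zero functions by $Uu_{b,j}=u_{b,j+1}$. It preserves each band. By (5), $Ue_{b,l}=e^{2\pi il/(2b^2)}e_{b,l}$.

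For $b'\ge2$, the function $W_{b'}$ vanishes on $\{-1,0,1\}$, so
$$
(S-U)u_{b',j}=\sum_{k:\,j_{b'}(k)=j+1}\big(W_{b'}(k-1)-W_{b'}(k)\big)\phi_k .
$$
These coefficients are $O(b'^{-2})$. The matrix they form, indexed by $k$ and $(b',j)$, has a bounded number of nonzero entries in each row and column. Thus $S-U$ has norm $O(b^{-2})$ on the bands above $b$. By telescoping, $S^k-U^k$ has norm at most $\min(2,C|k|b^{-2})$ there, for every $k\in\mathbb Z$.

Summing against $\hat f(k)$ and using (4), we find that on these bands multiplication by $f$ is within $O(b^{-2s})$ in norm of the operator $e_{b',l}\mapsto f(l/(2b'^2))e_{b',l}$. Let $T$ multiply each cell $\gamma$ by $f(x_\gamma)$. Hölder continuity now gives
$$\|fg_{>b}-Tg_{>b}\|\le Cb^{-s}\|g\|.$$
The function $Tg_{>b}$ is orthogonal to $V_b$ and to the constants. Expanding $\int fg^2-(\int fg)^2$ proves (iii). ∎

**Lemma 4.** *Let $f$ be a density and write $f^g=fe^g/\int fe^g$. If $g$ is a random function with $\|g\|_\infty\le\varepsilon$, where $\varepsilon$ is small enough, then*
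$$
\ell(f,\mathbb Ef^g)=\operatorname{Var}_f(\mathbb Eg)+O\big(\varepsilon\,\mathbb E\operatorname{Var}_f(g)\big).
$$

*Proof.* At the cost of doubling $\varepsilon$, assume $\int fg=0$. Then $f^g/f=1+g+r$ with $|r|\le C(g^2+\operatorname{Var}_fg)$, so $\|r\|_{L^2(f)}\le C\varepsilon(\operatorname{Var}_fg)^{1/2}$. Thus $\mathbb Ef^g=f(1+v)$, where $v=\mathbb Eg+\mathbb Er$, $\|v\|_\infty\le C\varepsilon$ and $\int fv=0$. By Taylor's formula, both losses equal $(1+O(\varepsilon))\int fv^2$. The claim follows by Cauchy–Schwarz. ∎

## 4. The empirical coefficients

Fix $\theta_0\in\Theta(p,Q)$. Write $f_0=f_{\theta_0}$, $f_\gamma=f_0(x_\gamma)$ and $R_n=R_n(\theta_0)$. Let $b_0,b_1,b_2$ be the least integers such that
$$
D_{b_0}\ge N^{1/2},\qquad D_{b_1}\ge NL^\alpha,\qquad D_{b_2}\ge NL^3,
$$
and put
$$\Delta=NL^{\alpha-1}.$$
The level $b_1$ balances prior cost against truncation bias: $D_{b_1}/L\asymp nD_{b_1}^{-2p}\asymp\Delta$. Any term of the form $NL^Cn^{-\eta}$ is $O(\Delta)$.

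Let $\mathcal M$ be the set of cells with $b_0<b(\gamma)\le b_2$. It has $O(N^{2/3}L^2)$ elements. Let $\mathbb G_ng=n^{-1/2}\sum_i(g(X_i)-\int f_0g)$. For $\gamma\in\mathcal M$ define
$$
\mu_\gamma=\sqrt{nf_\gamma}\,\theta_{0,\gamma},\qquad 
\xi_\gamma=f_\gamma^{-1/2}(\mathbb G_ne_{b,l})_{(b,l)\in\gamma},\qquad Y_\gamma=\mu_\gamma+\xi_\gamma .
$$

**Lemma 5.** *With probability at least $1-e^{-n^\eta}$,*
$$
|\mathbb G_ng|\le C\sqrt{D_b}\,\|g\|\qquad(g\in V_b,\ b\in\{b_0,b_2\}),\tag{6}
$$
$$
\big||\xi_\gamma|^2-d_\gamma\big|\le n^{-\eta}d_\gamma,\qquad 
|\langle\mu_\gamma,\xi_\gamma\rangle|\le n^{-\eta}\sqrt{d_\gamma}\,|\mu_\gamma|\qquad(\gamma\in\mathcal M).\tag{7}
$$

*Proof.* We use Talagrand's inequality in the following form [19]. If $Z=\sup_g\mathbb G_ng$ over a countable class of functions bounded by $A$ with variances at most $\sigma^2$, then
$$
\mathbb P(|Z-\mathbb EZ|\ge t)\le2\exp\Big\{-\frac{ct^2}{\sigma^2+A(\mathbb EZ+t)/\sqrt n}\Big\}.
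$$
Apply it to a dense subset of the $L^2$ unit ball of a subspace $V\subset V_{b_2}$. Then $Z^2$ is the sum of $(\mathbb G_ne)^2$ over an orthonormal basis of $V$, so $\mathbb EZ^2\le C\dim V$. Also $\sigma^2\le C$ and $A\le\sqrt{2D_{b_2}}$.

Since $D_{b_2}=o(\sqrt n)$, the bound is at most $2e^{-c\min(t,t^2)}$. Therefore $\operatorname{Var}Z\le C$, and
$$\big|Z-(\mathbb EZ^2)^{1/2}\big|\le Cb_0^{1/4}$$
outside an event of probability $2\exp(-cb_0^{1/4})$. Here $b_0\asymp N^{1/6}$.

Take a union bound over $V_{b_0}$, $V_{b_2}$, the span of each cell in $\mathcal M$, and the line spanned by the component of $\theta_0$ in each such cell. For the span of a cell, $Z^2=f_\gamma|\xi_\gamma|^2$, and Lemma 3(iii) gives $\mathbb EZ^2=f_\gamma d_\gamma(1+O(b_0^{-s}))$. Since $d_\gamma\ge b_0$, the claims follow. ∎

Define
$$\hat\lambda_\gamma=(1-d_\gamma/|Y_\gamma|^2)_+,\qquad \hat z_\gamma=\hat\lambda_\gamma Y_\gamma .$$
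Vectors without a cell subscript, such as $\hat z$ and $\mu$, are concatenations over $\mathcal M$.

**Lemma 6.** *We have $R_n\le CN$. If (7) holds, then*
$$
|\hat z-\mu|^2=R_n+O(\Delta),\qquad 
\sum_{\mathcal M}d_\gamma\hat\lambda_\gamma=R_n+O(\Delta),\qquad 
\sum_{\gamma\in\mathcal M,\ b(\gamma)>b_1}(|Y_\gamma|^2-d_\gamma)_+=O(\Delta).
$$

*Proof.* Let $R_\gamma$ be the summand of $R_n$. It is at most $\min(d_\gamma,Cn|\theta_{0,\gamma}|^2)$. Thus $R_n\le D_b+CnD_b^{-2p}$ for every $b\ge1$, which gives $R_n\le CN$. In the same way, the cells outside $\mathcal M$ contribute $O(\Delta)$.

Fix a cell in $\mathcal M$, drop its subscript, and put $\varepsilon=n^{-\eta}$. For $\lambda\in[0,1]$ define
$$
\mathcal R(\lambda)=(1-\lambda)^2|\mu|^2+\lambda^2d,\qquad 
\hat{\mathcal R}(\lambda)=(1-\lambda)^2(|Y|^2-d)+\lambda^2d .
$$
Then $\min\mathcal R=R_\gamma\le d$. The point $\hat\lambda$ minimises $\hat{\mathcal R}$, and $\hat{\mathcal R}(\hat\lambda)_+=d\hat\lambda$.

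By (7) and the inequality $2(1-\lambda)|\mu|\sqrt d\le d+\mathcal R(\lambda)$, both $\hat{\mathcal R}(\lambda)$ and $|\lambda Y-\mu|^2$ are within $\varepsilon(2d+\mathcal R(\lambda))$ of $\mathcal R(\lambda)$. Hence
$$
(1-\varepsilon)\mathcal R(\hat\lambda)-2\varepsilon d\le\hat{\mathcal R}(\hat\lambda)\le(1+\varepsilon)R_\gamma+2\varepsilon d .
$$
It follows that $\mathcal R(\hat\lambda)$, $d\hat\lambda$ and $|\hat\lambda Y-\mu|^2$ all equal $R_\gamma+O(\varepsilon d)$. Summation gives the first two estimates.

For the third, use $|Y|^2-d\le2|\mu|^2+2\varepsilon d$ and $nD_{b_1}^{-2p}=O(\Delta)$. ∎

## 5. Proof of Theorem 2

We show that the localised posterior has density at most $e^{C\Delta}$ with respect to an explicit Gaussian mixture. Because $\Delta=o(N)$, Gaussian concentration then determines the posterior mean precisely enough to identify the constant.

We regard the prior and posterior as laws of $(B,\tau,\theta)$. In Steps 1–5 we work on the event of Lemma 5.

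### Step 1. Expansion of the likelihood

Put $\theta^\circ=(\theta_0)_{\le b_2}$, so that $n\|\theta_0-\theta^\circ\|^2=O(\Delta)$. For $\theta\in V_{b_2}$ write
$$
h=\theta-\theta^\circ,\qquad h^\flat=h_{\le b_0},\qquad z_\gamma=\sqrt{nf_\gamma}\,\theta_\gamma\quad(\gamma\in\mathcal M).
$$
Let $\rho^2=NL^4/n$ and $G=\{B\le b_2,\ \|h\|\le\rho\}$.

Suppose $\|h\|\le\rho$. Then $\|\theta-\theta_0\|\le2\rho$. Since $\alpha<1/2$, Lemma 3 also gives
$$
\|\theta-\theta_0\|_\infty\le CNL^{7/2}n^{-1/2}+CD_{b_2}^{1/2-p}\le n^{-\eta}.
$$
By Lemma 4 and Lemma 3(iii),
$$
\begin{aligned}
n\ell(f_0,f_\theta)&=n\operatorname{Var}_{f_0}(\theta-\theta_0)+O(\Delta),\\
n\operatorname{Var}_{f_0}(\theta-\theta_0)&=n\operatorname{Var}_{f_0}(h^\flat)+|z-\mu|^2+O(\Delta).
\end{aligned}\tag{8}
$$
The log-likelihood ratio $\Lambda(\theta)=\sum_i\log(f_\theta/f_{\theta^\circ})(X_i)$ satisfies the exact identity
$$
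\Lambda(\theta)=\sqrt n\,\mathbb G_nh-nK(f_0,f_\theta)+nK(f_0,f_{\theta^\circ}).\tag{9}
$$
Therefore, uniformly for $\|h\|\le\rho$,
$$
\Lambda=\Lambda^\flat+\tfrac12|\xi|^2-\tfrac12|z-Y|^2+O(\Delta),\qquad 
\Lambda^\flat=\sqrt n\,\mathbb G_nh^\flat-\tfrac n2\operatorname{Var}_{f_0}(h^\flat).\tag{10}
$$
By (6), $\Lambda^\flat\le CD_{b_0}-cn\|h^\flat\|^2$.

### Step 2. A Gaussian reference measure

For $\gamma\in\mathcal M$ put $t_\gamma=nf_\gamma\tau_\gamma$ and $\lambda_\gamma=t_\gamma/(1+t_\gamma)$. In a single cell, completing the square gives
$$
e^{-|z-Y|^2/2}\,\mathcal N(0,t\,\mathrm{Id})(dz)=e^{-F(t)}\,\mathcal N(\lambda Y,\lambda\,\mathrm{Id})(dz),
$$
where
$$F(t)=\frac d2\log(1+t)+\frac{|Y|^2}{2(1+t)} .$$
This also holds for $t=0$. With $u=|Y|^2/d$, the minimum of $F$ on $[0,\infty)$ is at $\hat t=(u-1)_+$, which corresponds to $\lambda=\hat\lambda$. We claim that
$$
F(t)-F(\hat t)\ge\tfrac14\max(d,|Y|^2)\,(\lambda-\hat\lambda)^2 .\tag{11}
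$$

If $u<1$, the left side is $\frac d2(-\log(1-\lambda)-u\lambda)\ge d\lambda^2/4$.

If $u\ge1$, put $y=u(1-\lambda)\in(0,u]$. The left side is then
$$\frac d2(y-1-\log y)\ge\frac{d(y-1)^2}{4u}=\frac{|Y|^2(\lambda-\hat\lambda)^2}4 .$$
This proves (11).

Put $I=\sum_{\mathcal M}(F_\gamma(t_\gamma)-F_\gamma(\hat t_\gamma))$ and $\lambda Y=(\lambda_\gamma Y_\gamma)_{\gamma\in\mathcal M}$. By (11),
$$
|\lambda Y-\hat z|^2\le4I,\qquad \sum_{\mathcal M}d_\gamma(\lambda_\gamma-\hat\lambda_\gamma)^2\le4I.\tag{12}
$$

Define a measure $\Gamma$ of total mass at most one as follows. The triple $(B,\tau,\theta_{\le b_0})$ has its prior law restricted to $\{B\le b_2\}$. Given this triple, the $z_\gamma$, $\gamma\in\mathcal M$, are independent $\mathcal N(\lambda_\gamma Y_\gamma,\lambda_\gamma\mathrm{Id})$. By (10), on $G$,
$$
e^\Lambda\,d\Pi=\mathcal Z\,e^{\Lambda^\flat-I+O(\Delta)}\,d\Gamma,\qquad 
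\log\mathcal Z=\sum_{\mathcal M}\big(\tfrac12|\xi_\gamma|^2-F_\gamma(\hat t_\gamma)\big).\tag{13}
$$

### Step 3. The normalising constant

Let $\mathcal A$ be the event on which

- $B=b_1$;
- $\|h^\flat\|\le n^{-1/2}$;
- $t_\gamma\in[\hat t_\gamma,\hat t_\gamma+1/n]$ whenever $b_0<b(\gamma)\le b_1$.

The first condition has prior probability at least $e^{-C\Delta}$. Given the first, the other two are independent.

The second has probability at least $e^{-CD_{b_0}L}$. To see this, restrict the variances in the first $b_0$ bands to $[1,2]$. The Gaussian density is then at least $e^{-CD_{b_0}}$ on the required ball, which contains a cube of side $(nD_{b_0})^{-1/2}$.

Since $\hat t_\gamma\le Cn$, the third condition places each $\tau_\gamma$ in a subinterval of $[0,C]$ of length at least $cn^{-2}$. Its probability is at least $e^{-C|\mathcal M|L}$. Altogether,
$$\Gamma(\mathcal A)=\Pi(\mathcal A)\ge e^{-C\Delta}.$$

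On $\mathcal A$ we have $\Lambda^\flat\ge-C\Delta$ by (6). We also have $I\le C\Delta$. For the bands up to $b_1$ this follows from $F'\le d/2$. For the higher bands it follows from $F(0)-F(\hat t)\le(|Y|^2-d)_+/2$ and Lemma 6.

Given any $(B,\tau,\theta_{\le b_0})$ in $\mathcal A$, (12) and Lemma 6 bound the conditional $\Gamma$-expectation of $n\|h\|^2$ by
$$C\big(1+|\lambda Y-\mu|^2+D_{b_2}\big)\le CNL^3.$$
Markov's inequality gives $\Gamma(G\cap\mathcal A)\ge\Gamma(\mathcal A)/2$. Hence
$$
\int_Ge^\Lambda\,d\Pi\ge\mathcal Ze^{-C\Delta}.\tag{14}
$$
Let $\Pi^G$ be the posterior conditioned on $G$. Combining (13) and (14),
$$
\frac{d\Pi^G}{d\Gamma}\le\exp\{C\Delta-I-cn\|h^\flat\|^2\}.\tag{15}
$$

### Step 4. The posterior mass outside $G$

In each cell, $F(\hat t)\le\frac d2(1+\log_+u)$. Also $\log_+u\le\hat\lambda(1+\log_+u)\le CL\hat\lambda$. By (7) and Lemma 6, $\log\mathcal Z\ge-CNL$. Thus the integral in (14) is at least $e^{-CNL}$.

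On the sphere $\|h\|=\rho$ in $V_{b_2}$, formulas (6), (8) and (9) give
$$\Lambda\le CNL^{7/2}-cNL^4+C\Delta\le-cNL^4.$$
The function $\Lambda$ is concave and vanishes at $h=0$. The same bound therefore holds for all $h\in V_{b_2}$ with $\|h\|\ge\rho$.

For $B>b_2$, write
$$
\int_{B>b_2}e^\Lambda\,d\Pi=\Big(\prod_i\frac{f_0}{f_{\theta^\circ}}(X_i)\Big)\Big(\int_{B>b_2}\prod_i\frac{f_\theta}{f_0}(X_i)\,d\Pi\Big).
$$
The first factor has expectation
$$\Big(\int f_0^2/f_{\theta^\circ}\Big)^n\le e^{Cn\|\theta_0-\theta^\circ\|^2}\le e^N.$$
The second has expectation $\Pi(B>b_2)\le e^{-cNL^2}$, by (1). By Markov's inequality, their product is at most $e^{3N-cNL^2}$ outside an event of probability $2e^{-N}$. We discard that event and conclude that
$$
\Pi(G^c\mid X)\le e^{-N}.\tag{16}
$$

### Step 5. The posterior mean and spread

Let $v$ be a unit vector, which may depend on the data. For $C'$ large enough, each of the following has $\Pi^G$-probability at least $1-e^{-\Delta}$:
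$$
I+n\|h^\flat\|^2\le C'\Delta,\tag{17}
$$
$$
D_B\le C'NL^\alpha,\tag{18}
$$
$$
|\langle v,z-\lambda Y\rangle|\le C'\sqrt\Delta,\tag{19}
$$
$$
\Big||z-\mu|-\Big(|\lambda Y-\mu|^2+\sum_{\mathcal M}d_\gamma\lambda_\gamma\Big)^{1/2}\Big|\le C'\sqrt\Delta.\tag{20}
$$
Statement (17) is immediate from (15). For the others, use $\Pi^G\le e^{C\Delta}\Gamma$. Then (18) follows from (1).

Under $\Gamma$, the vector $z$ is conditionally Gaussian with mean $\lambda Y$ and covariance at most the identity. A $1$-Lipschitz function of such a vector has variance at most one, and deviates from its mean by more than $x$ with probability at most $2e^{-x^2/2}$. This gives (19) and (20).

**Proof of (2).** Let bars denote $\Pi^G$-means, and choose $v$ parallel to $\bar z-\hat z$. On $G$, both $|z-\hat z|^2$ and $n\|h^\flat\|^2$ are $O(NL^4)$, so events of probability $O(e^{-\Delta})$ contribute $o(1)$ to the means. By (12), (17) and (19),
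$$
|\bar z-\hat z|\le C\sqrt\Delta,\qquad n\|\bar h^\flat\|^2\le C\Delta .
$$
Let $\hat f^G=\int f_\theta\,d\Pi^G$. Apply Lemma 4 with $g=\theta-\theta_0$, then the second line of (8) at $\bar\theta$, and then Lemma 6. This gives
$$
n\ell(f_0,\hat f^G)=|\bar z-\mu|^2+O(\Delta)=R_n+O(\sqrt{N\Delta}).
$$
By (16), $\hat f_n=(1-\varepsilon)\hat f^G+\varepsilon g_1$ for some density $g_1$ and some $\varepsilon\le e^{-N}$. Thus $d_H^2(\hat f_n,\hat f^G)\le2\varepsilon$. Since $\hat f^G\ge c$,
$$
K(f_0,\hat f_n)-K(f_0,\hat f^G)=-\int f_0\log\big(1-\varepsilon+\varepsilon g_1/\hat f^G\big)=O(\varepsilon).
$$
As $\sqrt{N\Delta}\le NL^{\alpha-1/2}$, this proves (2).

**Proof of (3).** Work on the intersection of $G$ with the events (17), (18) and (20). By (12) and Lemma 6,
$$|\lambda Y-\mu|^2=R_n+O(\sqrt{N\Delta}).$$
Apply Cauchy–Schwarz and (12) to the bands up to $\max(B,b_1)$. In the remaining bands, $\lambda_\gamma=0$ and $d_\gamma\hat\lambda_\gamma\le(|Y_\gamma|^2-d_\gamma)_+$. Hence
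$$
\sum_{\mathcal M}d_\gamma|\lambda_\gamma-\hat\lambda_\gamma|\le C\sqrt{NL^\alpha\Delta}+C\Delta\le CNL^{\alpha-1/2}.
$$
By Lemma 6, $\sum_{\mathcal M}d_\gamma\lambda_\gamma=R_n+O(NL^{\alpha-1/2})$. Now (20) gives $|z-\mu|^2=2R_n+O(NL^{\alpha-1/2})$. Together with (8), (16) and (17), this proves (3).

### Step 6. The expectation

The Hellinger loss is bounded. For the Kullback–Leibler loss, let $m_n=\int\prod_if_\theta(X_i)\,d\Pi$. The prior has an atom at the uniform density, so $\hat f_n\ge\Pi(B=0)/m_n$. Therefore
$$
K(f_0,\hat f_n)\le Cn+\log_+\frac{m_n}{\prod_if_0(X_i)} .
$$
The ratio has expectation one, so the last term exceeds $x>0$ with probability at most $e^{-x}$. Thus $\mathbb E\,\ell(f_0,\hat f_n)^2\le Cn^2$.

By Cauchy–Schwarz, the exceptional event of probability $e^{-n^\eta}$ contributes $o(1)$ to the expectation of the left side of (2). This completes the proof of Theorem 2. ∎

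## 6. Proof of Theorem 1

By Theorem 2, uniformly on $\Theta(p,Q)$,
$$
n^{1-\alpha}\,\mathbb E_\theta\,\ell(f_\theta,\hat f_n)=R_n(\theta)/N+o(1).\tag{21}
$$

For $w>0$ define
$$\kappa_\gamma=\Big(\frac{\omega_\gamma}{wN}\Big)^pf_\theta(x_\gamma)^{-1/2}.$$
Associate with a cell in band $b$ the rectangle $[x_\gamma,x_\gamma+1/b)\times(D_{b-1},D_b]$. These rectangles have areas $d_\gamma$ and tile $\mathbb T\times(0,\infty)$. Riemann summation and a change of variables give
$$
\frac1N\sum_\gamma d_\gamma\Phi(\kappa_\gamma)\longrightarrow wJ(\theta)\int_0^\infty\Phi(y^p)\,dy\tag{22}
$$
for every bounded, piecewise continuous $\Phi$ with compact support in $[0,\infty)$. For continuous $\Phi$ the convergence is uniform on $\Theta(p,Q)$, by (4).

For $q,J>0$, define $w=w(q,J)$ by the first identity below. The second then follows by substitution:
$$
\frac{w^{2p+1}Jp}{(p+1)(2p+1)}=q,\qquad \frac{wJp}{p+1}=P(p,q)J^{1-\alpha}.\tag{23}
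$$

### Upper bounds

Suppose that $\mathcal U\subset\Theta(p,Q)$ and that, for some fixed $k_0$, every $\theta\in\mathcal U$ satisfies
$$
J(\theta)\le J,\qquad\sum_{|k|>k_0}(2|k|)^{2p}|\hat\theta(k)|^2\le q .
$$
Take $w=w(q,J)$. Each summand of $R_n(\theta)$ is the minimum over $\lambda\in[0,1]$ of
$$(1-\lambda)^2nf_\theta(x_\gamma)|\theta_\gamma|^2+\lambda^2d_\gamma .$$
Choose $\lambda=1$ in the first $b_0$ bands and $\lambda=(1-\kappa_\gamma)_+$ in the others. Then
$$
R_n(\theta)\le D_{b_0}+Nw^{-2p}\sum_{b(\gamma)>b_0}\omega_\gamma^{2p}|\theta_\gamma|^2+\sum_\gamma d_\gamma(1-\kappa_\gamma)_+^2 .
$$
By Lemma 3(ii), (22) and (23),
$$
\limsup_n\sup_{\theta\in\mathcal U}\frac{R_n(\theta)}N\le qw^{-2p}+\frac{2p^2wJ}{(p+1)(2p+1)}=P(p,q)J^{1-\alpha}.\tag{24}
$$

For $\mathcal U=\Theta(p,Q)$, take $q=Q$ and $J=1$. This is allowed because $J(\theta)\le1$ by Jensen's inequality. With (21), we obtain the upper bound in (a).

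For $\mathcal U=\Theta_r$, first take $k_0$ large and then $r$ small. The contribution of the frequencies $|k|\le k_0$ to $\|\theta\|_{H^p}^2$ is then arbitrarily close to $\|\theta_*\|_{H^p}^2$, uniformly on $\Theta_r$. So we may take $q$ arbitrarily close to $Q-\|\theta_*\|_{H^p}^2$ and $J$ arbitrarily close to $J(\theta_*)$. This gives the upper bound in (b).

### Lower bounds

Fix $r>0$, $0<q<Q-\|\theta_*\|_{H^p}^2$ and $0<\delta<1$. Constants may now depend on these choices. Put $f_*=f_{\theta_*}$ and $w=w(q,J(\theta_*))$, and define $\kappa_\gamma$ using $\theta_*$.

Enumerate as $e_i$ the basis functions in the cells with $\delta\le\kappa_\gamma<1$. Write $\kappa_i$, $\omega_i$ and $f_i=f_*(x_\gamma)$ for the values attached to the cell containing $e_i$. There are $O(N)$ such indices, and $\omega_i\asymp N$.

**A prior for the lower bound.** Let the $\zeta_i$ be i.i.d. with a smooth density supported on a compact interval, with $\mathbb E\zeta_i^2=1$ and Fisher information at most $1+\delta$. Such a density is obtained by smoothly cutting off the square root of the normal density, normalising and rescaling. Put
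$$
\sigma_i^2=\frac{1-\kappa_i}{nf_i\kappa_i},\qquad t_i=\sigma_i\zeta_i,\qquad g_t=\sum_it_ie_i,\qquad f^{(t)}=f_{\theta_*+g_t}.
$$
The vector $t$ ranges over a box $\mathcal T$ on which $|t_i|\le Cn^{-1/2}$. By Lemma 3, uniformly on $\mathcal T$,
$$
\|g_t\|_\infty\le CN/\sqrt n\to0,\qquad \|g_t\|_{H^p}^2\le(1+o(1))\sum_i\omega_i^{2p}t_i^2\le C .
$$
The last sum has variance $O(1/N)$. By (22) and (23), its mean is
$$
\frac{w^{2p}}N\sum_i\kappa_i(1-\kappa_i)\le w^{2p+1}J(\theta_*)\int_0^1y^p(1-y^p)\,dy+o(1)=q+o(1).
$$
Moreover, $g_t$ contains only frequencies $|k|\ge cN$, so its $H^p$ inner product with $\theta_*$ tends to zero uniformly. Therefore
$$
\mathbb P(\theta_*+g_t\in\Theta_r)\to1.\tag{25}
$$

**Reduction to estimating $t$.** Let $\varepsilon_n=2\sup_{t\in\mathcal T}\|g_t\|_\infty$, so that $|\log(f^{(t)}/f_*)|\le\varepsilon_n$. Given an estimator $\tilde f$, let $v$ be $\log(\tilde f/f_*)$ clipped to $[-\varepsilon_n,\varepsilon_n]$.

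The two losses have the nonnegative integrands $2(f\log(f/g)-f+g)$ and $4(\sqrt f-\sqrt g)^2$. Both decrease when $g$ moves towards $f$, and both are asymptotic to $f\log^2(g/f)$ as $g/f\to1$. Hence, uniformly in $t\in\mathcal T$ and $\tilde f$,
$$
\ell(f^{(t)},\tilde f)\ge(1-o(1))\operatorname{Var}_{f_*}(v-g_t).
$$
Let $g_{\tilde t}$ be the projection of $v$ on the span of the $e_i$ with respect to covariance under $f_*$. By Lemma 3(iii),
$$
\ell(f^{(t)},\tilde f)\ge(1-o(1))\sum_if_i(\tilde t_i-t_i)^2 .
$$
This remains true after clipping $\tilde t$ coordinatewise to $\mathcal T$, and the sum is then at most $CN/n$. By (25),
$$
\sup_{\theta\in\Theta_r}n\,\mathbb E_\theta\,\ell(f_\theta,\tilde f)\ge\sum_inf_i\,\mathbb E(\tilde t_i-t_i)^2-o(N).\tag{26}
$$
The expectation on the right is over both $t$ and the data, and the error term is uniform in $\tilde f$.

**The van Trees bound.** Consider a regular one-parameter model with a smooth prior density vanishing at the ends of its support. The van Trees inequality [15] states that the Bayes quadratic risk is at least the reciprocal of the sum of the average Fisher information of the model and the Fisher information of the prior.

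Apply it to $t_i$, conditionally on the other coordinates. By Lemma 3(iii) and $\varepsilon_n\to0$, the information of the model is $n\operatorname{Var}_{f^{(t)}}(e_i)=nf_i(1+o(1))$, uniformly in $i$ and $t$. For large $n$ we obtain
$$
nf_i\,\mathbb E(\tilde t_i-t_i)^2\ge\frac{nf_i}{(1+\delta)(nf_i+\sigma_i^{-2})}=\frac{1-\kappa_i}{1+\delta}.
$$
By (22) and (26),
$$
\liminf_n n^{1-\alpha}\inf_{\tilde f}\sup_{\theta\in\Theta_r}\mathbb E_\theta\,\ell(f_\theta,\tilde f)\ge\frac{wJ(\theta_*)}{1+\delta}\int_{\delta^{1/p}}^1(1-y^p)\,dy .
$$
As $\delta\downarrow0$, the right side tends to $P(p,q)J(\theta_*)^{1-\alpha}$, by (23). Letting $q\uparrow Q-\|\theta_*\|_{H^p}^2$ completes the proof of (b). The case $\theta_*=0$, where $J(\theta_*)=1$, completes the proof of (a).

### The contraction radius

By (a) and (21),
$$\sup_{\theta\in\Theta(p,Q)}R_n(\theta)/N\to P(p,Q).$$
If $M>2P(p,Q)$, the bound in (c) follows from (3), after decreasing $\eta$. The bound is summable in $n$, which gives almost sure convergence.

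If $M<2P(p,Q)$, apply (3) at parameters $\theta_{0,n}\in\Theta(p,Q)$ with $R_n(\theta_{0,n})/N\to P(p,Q)$. The expected posterior probability then tends to one. ∎

## References

1. C. Scricciolo. Convergence rates for Bayesian density estimation of infinite-dimensional exponential families. *Ann. Statist.* 34 (2006). arXiv:0708.0175.
2. V. Rivoirard and J. Rousseau. Posterior concentration rates for infinite dimensional exponential families. *Bayesian Anal.* 7 (2012).
3. C. Gao and H. H. Zhou. Rate exact Bayesian adaptation with modified block priors. *Ann. Statist.* 44 (2016).
4. M. Giordano. Besov-Laplace priors in density estimation: optimal posterior contraction rates and adaptation. arXiv:2208.14350.
5. E. Dolera, S. Favaro and M. Giordano. Posterior contraction rates in Sobolev norms and Bayesian derivative estimation for infinite-dimensional exponential families. arXiv:2608.11130.
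6. A. Norets and M. Stenborg Petterson. Adaptive Bayesian estimation of conditional densities based on orthogonal polynomials. arXiv:2610.39177.
7. M. S. Pinsker. Optimal filtering of square-integrable signals in Gaussian noise. *Probl. Inf. Transm.* 16 (1980).
8. S. Efromovich and M. S. Pinsker. Estimation of square-integrable probability density of a random variable. *Probl. Inf. Transm.* 18 (1982).
9. G. K. Golubev. Nonparametric estimation of smooth probability densities in $L_2$. *Probl. Inf. Transm.* 28 (1992).
10. S. Efromovich. Adaptive estimation of and oracle inequalities for probability densities and characteristic functions. *Ann. Statist.* 36 (2008).
11. M. Nussbaum. Asymptotic equivalence of density estimation and Gaussian white noise. *Ann. Statist.* 24 (1996).
12. S. Efromovich and M. Pinsker. Sharp-optimal and adaptive estimation for heteroscedastic nonparametric regression. *Statist. Sinica* 6 (1996).
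13. K. Yano and F. Komaki. Asymptotically minimax prediction in infinite sequence models. arXiv:1606.07896.
14. L. Cavalier and A. B. Tsybakov. Penalized blockwise Stein's method, monotone oracles and sharp adaptive estimation. *Math. Methods Statist.* 10 (2001).
15. R. D. Gill and B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cramér–Rao bound. *Bernoulli* 1 (1995).
16. E. Laeng. Une base orthonormale de $L^2(\mathbb R)$ dont les éléments sont bien localisés dans l'espace de phase et leurs supports adaptés à toute partition symétrique de l'espace des fréquences. *C. R. Acad. Sci. Paris* 311 (1990).
17. R. Coifman and Y. Meyer. Remarques sur l'analyse de Fourier à fenêtre. *C. R. Acad. Sci. Paris* 312 (1991).
18. I. D. Berg. On approximation of normal operators by weighted shifts. *Michigan Math. J.* 21 (1975).
19. T. Klein and E. Rio. Concentration around the mean for maxima of empirical processes. *Ann. Probab.* 33 (2005).
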